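# An elementary proof of the Johnson–Gavalakis–Kontoyiannis bound for sampling without replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Gavalakis and Kontoyiannis bounded the relative entropy between sampling without and with replacement, with the asymptotically sharp leading term. We give a short, self-contained proof of a stronger inequality. We write the relative entropy as a sum over pairs of draws, bound each term using the power series of the logarithm, and evaluate the resulting sums by telescoping.

## 1. Known results and what is new

An urn contains $n$ balls of $c\ge2$ colours, with $\ell_i\ge1$ balls of colour $i$. Draw $k$ balls, where $1\le k\le n$. Let $H$ be the law of the colour counts when drawing without replacement (multivariate hypergeometric), and let $B$ be their law when drawing with replacement (multinomial). With natural logarithms, put

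$$
D=\sum_{s}H(s)\log\frac{H(s)}{B(s)},\qquad N=n-k,\qquad L=\sum_{i=1}^c\frac1{\ell_i}.
$$

### Known results

Stam [6] and Harremoës and Matúš [3, Theorem 4.5] proved, respectively,

$$
D\le\frac{(c-1)k(k-1)}{2(n-1)(N+1)}
\qquad\text{and}\qquad
D\le(c-1)\Big(\log\frac{n-1}{N}-\frac kn+\frac1{N+1}\Big).
$$

Harremoës and Matúš [3, Theorem 5.1] also found the limit of $D$. If $c$ is fixed, $n\to\infty$, $k/n\to\rho<1$, and every $\ell_i/n$ stays bounded away from zero, then

$$
D\longrightarrow\frac{c-1}{2}\big(-\log(1-\rho)-\rho\big). \tag{1}
$$

Their upper bound exceeds this limit by a factor of two. Matúš [5] studied bounds that depend on the composition of the urn. Han and Niles-Weed [2] recently proved $\chi^2$ bounds of Stam's order, up to a universal constant, when $k$ is at most a small multiple of $n/\sqrt c$.

The following theorem gives the sharp constant of (1) in nonasymptotic form.

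**Theorem A** (Johnson, Gavalakis and Kontoyiannis [4, Theorem 1.1]). *If $1\le k\le n/2$, then*

$$
\begin{aligned}
D\le{}&\frac{c-1}{2}\Big(\log\frac nN-\frac k{n-1}\Big)
+\frac{k(2n+1)}{12n(n-1)N}\sum_{i=1}^c\frac n{\ell_i}\\
&+\frac1{360}\Big(\frac1{N^3}-\frac1{n^3}\Big)\sum_{i=1}^c\frac{n^3}{\ell_i^3}.
\end{aligned}
\tag{2}
$$

The only proof of Theorem A that I know of is the original one; the survey [1] quotes the result from [4]. That proof expresses $D$ through the gamma function and then uses:

- a two-sided Stirling-type estimate, derived from Alzer's inequalities for polygamma functions;
- a third-order Taylor expansion of $\log\Gamma$, with further polygamma estimates;
- the second and third central moments of the hypergeometric law;
- an extremal argument over compositions of the urn, to determine the sign of the third-order term.

### What is new

We prove the following theorem without any of these ingredients. The proof invokes no result from the papers above.

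**Theorem 1.** *For all $1\le k\le n$,*

$$
D\le\frac{c-1}{2}\Big(\sum_{a=N+1}^n\frac1a-\frac kn\Big)
+\frac L{12}\Big(\frac{(n+1)(n+2)}{(N+1)(N+2)}-1-\frac{2k}n\Big). \tag{3}
$$

*In particular, if $k\le n/2$, then*

$$
D\le\frac{c-1}{2}\Big(\log\frac nN-\frac k{n-1}\Big)+\frac{kL}{6N}. \tag{4}
$$

Inequality (4) implies Theorem A term by term. The first terms agree, the second term of (2) equals $\frac{2n+1}{2n-2}\cdot\frac{kL}{6N}$, and the third term of (2) is positive. Thus the cubic term in (2) can be deleted.

The starting point of the proof is known. The passage from colour counts to ordered samples is Stam's [6]. The sum over pairs of draws is a form of the chain-rule expansion into conditional mutual informations in [3, Lemma 4.1], and those quantities are also studied in [5]. I claim no novelty for these identities, which are rederived below. The contribution is to bound each pair's term by the sum of the reciprocals of the surviving colour counts, and to control that sum one draw at a time.

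## 2. Proof of Theorem 1

Continue drawing without replacement until the urn is empty, and index time by the number of balls left. When $m$ balls remain, let $R_m(i)$ be the number of colour $i$, and let $X_m$ be the colour drawn next. The sample is then $X_n,\dots,X_{N+1}$. Put

$$
P_m(i)=\frac{R_m(i)}m,\qquad L_m=\sum_{i:\,R_m(i)\ge1}\frac1{R_m(i)},
$$

so that $P_n(i)=\ell_i/n$ and $L_n=L$.

### Step 1. A sum over pairs of draws

Under either sampling scheme, all colour sequences with the same counts are equally likely. Hence $H/B$, evaluated at the counts of the sample, equals the likelihood ratio $\prod_{a=N+1}^nP_a(X_a)/P_n(X_a)$ of the ordered sample. Telescoping each factor gives

$$
D=\sum_{N<a<m\le n}\mathbb E\log\frac{P_{m-1}(X_a)}{P_m(X_a)}. \tag{5}
$$

Fix $a<m$ and condition on $R_m=r$. The ratio in (5) equals $\frac m{m-1}$ if $X_a\ne X_m$. It equals $\frac m{m-1}\cdot\frac{r_i-1}{r_i}$ if $X_a=X_m=i$, which has probability $\frac{r_i(r_i-1)}{m(m-1)}$. Since $\sum_i r_i=m$, the conditional expectation of its logarithm is

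$$
\log\frac m{m-1}-\sum_{i:\,r_i\ge2}\frac{r_i(r_i-1)}{m(m-1)}\log\frac{r_i}{r_i-1}
=\frac{\sum_{i:\,r_i\ge1}h(r_i)-h(m)}{m(m-1)}, \tag{6}
$$

where $h(x)=x-x(x-1)\log\frac x{x-1}$ for $x>1$, and $h(1)=1$.

Expanding $-\log(1-1/x)$ gives

$$
h(x)=\frac1{1\cdot2}+\frac1{2\cdot3\,x}+\frac1{3\cdot4\,x^2}+\cdots,
$$

which also holds at $x=1$. The coefficients after the first sum to $\frac12$, so

$$
\frac12\le h(x)\le\frac12+\frac1{2x}\qquad(x\ge1).
$$

The numerator on the right of (6) is therefore at most $\frac12(c-1+L_m)$. By (5),

$$
D\le\sum_{N<a<m\le n}\frac{c-1+\mathbb E L_m}{2m(m-1)}. \tag{7}
$$

### Step 2. The effect of one draw on $L_m$

Given $R_m=r$, colour $i$ is drawn with probability $r_i/m$. This increases the sum of reciprocals by $\frac1{r_i(r_i-1)}$ if $r_i\ge2$, and decreases it if $r_i=1$. Hence

$$
\mathbb E[L_{m-1}-L_m\mid R_m=r]\le\frac1m\sum_{i:\,r_i\ge2}\frac1{r_i-1}\le\frac2m L_m .
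$$

Define

$$
w_m=\frac{(n+1)(n+2)}{(m+1)(m+2)},
$$

so that $w_n=1$ and $w_{m-1}=(1+\frac2m)w_m$. Downward induction on $m$ gives $\mathbb E L_m\le w_mL$.

### Step 3. Telescoping

We have

$$
\frac1{m(m-1)}=\frac1{m-1}-\frac1m,\qquad
\frac{3w_m}{m(m-1)}=\frac{w_{m-1}}{m-1}-\frac{w_m}m .
$$

Insert $\mathbb E L_m\le w_mL$ into (7) and sum over $m=a+1,\dots,n$ to obtain

$$
D\le\sum_{a=N+1}^n\Big[\frac{c-1}2\Big(\frac1a-\frac1n\Big)+\frac L6\Big(\frac{w_a}a-\frac1n\Big)\Big].
$$

Since $w_a/a=\frac12(w_{a-1}-w_a)$, we have $\sum_{a=N+1}^n w_a/a=\frac12(w_N-1)$. This proves (3).

### Step 4. From (3) to (4)

Assume $k\le n/2$. By convexity, $1/a\le\int_{a-1/2}^{a+1/2}dx/x$, so

$$
\sum_{a=N+1}^n\frac1a\le\log\frac{2n+1}{2N+1}
=\log\frac nN+\log\Big(1-\frac k{n(2N+1)}\Big)
\le\log\frac nN-\frac k{2n(N+1)} .
$$

The first term of (3) therefore exceeds the first term of (4) by at most

$$
\frac{(c-1)k}{2n}\Big(\frac1{n-1}-\frac1{2(N+1)}\Big)
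\le\frac{kL}6\Big(\frac1{n-1}-\frac1{2(N+1)}\Big). \tag{8}
$$

Here the bracket is positive because $2N\ge n$, and $nL\ge c^2\ge3(c-1)$ by the Cauchy–Schwarz inequality.

Next, $w_N\le\big(1+\frac k{N+1}\big)^2\le1+\frac{3k}{N+1}$, because $k\le N$. So the second term of (3) is at most

$$
\frac{kL}6\Big(\frac3{2(N+1)}-\frac1n\Big). \tag{9}
$$

The bounds (8) and (9) add up to

$$
\frac{kL}6\Big(\frac1{N+1}+\frac1{n(n-1)}\Big)
\le\frac{kL}6\Big(\frac1{N+1}+\frac1{(N+1)N}\Big)=\frac{kL}{6N}.
$$

This proves (4), and with it Theorem A. $\qquad\blacksquare$

## 3. Two remarks on sharpness

These remarks are not needed for Theorem A. Both use the fact that $h$ is decreasing, which is clear from its series.

**The constant $1/12$ in (3) is optimal.** For $k=2$, inequality (3) reads

$$
D\le\frac{c-1}{2n(n-1)}+\frac{L}{2n(n-1)}.
$$

Take $c=2$ and $\ell=(1,n-1)$. Then (5) and (6) give $n(n-1)D=1+h(n-1)-h(n)\ge1$, while $L\to1$ as $n\to\infty$. Hence $1/12$ cannot be replaced by a smaller constant.

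**The same identity gives a matching lower bound.** In (6), one surviving colour contributes $h(r_i)\ge h(m)$, and every other surviving colour contributes at least $\frac12$. Colour $i$ is exhausted within $k$ draws with probability $\binom k{\ell_i}/\binom n{\ell_i}\le(k/n)^{\ell_i}$. Summing as in Step 3 gives, for all $1\le k\le n$,

$$
D\ge\frac12\Big(c-1-\sum_{i=1}^c(k/n)^{\ell_i}\Big)\Big(\sum_{a=N+1}^n\frac1a-\frac kn\Big).
$$

Together with (3), this proves the limit (1) whenever $c$ is fixed, $k/n\to\rho\in[0,1)$ and $\min_i\ell_i\to\infty$. The proportions $\ell_i/n$ need not stay bounded away from zero.

## References

[1] L. Gavalakis, O. Johnson and I. Kontoyiannis, *Finite de Finetti bounds in relative entropy*, arXiv:2407.12921 (2024).

[2] Y. Han and J. Niles-Weed, *Elementary symmetric polynomial inequalities for centered vectors and matrices*, arXiv:2607.23836 (2026).

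[3] P. Harremoës and F. Matúš, *Bounds on the information divergence for hypergeometric distributions*, Kybernetika **56** (2020), 1111–1132; arXiv:2002.03002.

[4] O. Johnson, L. Gavalakis and I. Kontoyiannis, *Relative entropy bounds for sampling with and without replacement*, arXiv:2404.06632 (2024).

[5] F. Matúš, *Urns and entropies revisited*, Proc. IEEE International Symposium on Information Theory (2017), 1451–1454.

[6] A. J. Stam, *Distance between sampling with and without replacement*, Statistica Neerlandica **32** (1978), 81–91.
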